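\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\eps{\epsilon}
\def\lm{\lambda}
\def\s{\sigma}
\def\vt{\vartheta}
\def\E{\mathbb{E}}
\def\J{\mathbb{I}}
\def\RE{\mathbb{R}}
\def\CD{\mathcal{D}}
\def\CE{\mathcal{E}}
\def\CG{\mathcal{G}}
\def\CL{\mathcal{L}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\begin{document}

\title[Pareto laws for a Kac-type equation with random savings]{Pareto laws and large deviations for a Kac-type kinetic equation with random saving propensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Pareto law observed by Chatterjee, Chakrabarti and Manna in their market of agents with random saving propensities. When the number $N$ of agents and the time $t$ diverge, at any relative speed, the empirical distribution of the fortunes multiplied by $\log\min(N,t)$ converges to a law whose tail is asymptotic to $1/x$. For the associated Kac-type equation, with a general collision kernel and a general saving law, we obtain self-similar convergence, the exact tail of the limit, and precise large deviations for the time-dependent solution. The results include the case in which no non-trivial steady state of finite mean exists.
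\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the tail of the wealth distribution in a Boltzmann-like model with non-identical agents. An agent has a wealth $w\ge0$ and a \emph{type} $\g\in(0,1]$, which never changes. In each trade it saves the fraction $1-\g$ of its wealth and exposes the \emph{stake} $\g w$. The joint law $\rho_t$ of type and wealth solves
\begin{equation}\label{eq.1}
\partial_t\rho_t+\rho_t=Q^+(\rho_t,\rho_t)
\end{equation}
with a given initial datum $\rho_0$, where
\begin{equation}\label{eq.2}
Q^+(\rho,\rho)=\text{Law}\big(\g_1,\ (1-\g_1)W_1+L\g_1W_1+R\g_2W_2\big).
\end{equation}
Here $(\g_1,W_1)$ and $(\g_2,W_2)$ have law $\rho$, the random vector $(L,R)$ is non-negative, and the three pairs are independent.

For $\g\equiv1$ this is the generalized Kac equation of \cite{BL12,BLM,BCG}, whose large deviations were studied by Bassetti and Ladelli \cite{BL13}. A principal reason for the economic interest of such equations is the search for a mechanism behind Pareto's law, see \cite{YR}. With identical agents a power tail can be inherited from the initial datum, as in \cite{BL13}, or produced by risky trades, as in \cite{CPT,MT1}.

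Chatterjee, Chakrabarti and Manna \cite{CCM} found numerically a mechanism which needs neither. In their model (the \emph{CCM model}) the types are uniform on $(0,1)$, and two trading agents split the sum of their stakes uniformly at random, so that $L=R$ is uniform on $(0,1)$. Money is conserved in every trade, and yet simulations show a Pareto tail of index one.

Let us recall what is known. The exponent has been explained by scaling and master equation arguments \cite{CCM,CCS}. Mohanty \cite{Mo} computed the stationary \emph{expected} wealth of an agent: it is $C/\g$, with $C$ of order $1/\log N$ in a market of $N$ agents. The mathematical theory of \eqref{eq.1}--\eqref{eq.2} with the CCM trading rule is due to Matthes and Toscani \cite{MT2}, see also \cite{DMT}. It gives uniqueness and algebraic stability of the steady state of given mean, and identifies a Pareto index through the divergence of moments. A non-trivial steady state of finite mean, however, requires $\E[1/\g]<+\infty$, which fails for the CCM model itself. Moreover, moments do not determine the asymptotics of a tail. We are not aware of a previous proof of the Pareto law for the CCM model.

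Our aim is to give such a proof, as part of a large deviation theory for \eqref{eq.1}--\eqref{eq.2}. For the CCM model the outcome is the following. {\it If the initial wealth has mean one, then $W_t\log t$ converges in law to a random variable $W_\infty$ with $P\{W_\infty>x\}\sim1/x$. For bounded initial wealth and every $x_t\to+\infty$,
\[
P\{W_t\log t>x_t\}=\frac{\Psi(2x_t/t)+o(1)}{x_t},
\]
where $\Psi(z)$ is the largest root of $\Psi=1-e^{-\Psi/z}$. The market of $N$ agents has the same limit $W_\infty$, with $\log\min(N,t)$ in place of $\log t$, however $N$ and $t$ diverge.}

The general theorems allow regularly varying type distributions and risky trades. When both sources of heavy tails are present, their contributions add up but spread at different speeds, so that at a finite time the solution may display two different Pareto exponents.

The proofs start from the observation that the stake solves a smoothing equation with a single type, infinitely many weights and random delays. This is a variant of the tree representation of \cite{BLM}, and a general branching process in the sense of \cite{Ne}. The mean delay is proportional to $\E[1/\g]$, so in the CCM model the finite mean assumption of \cite{Ne} fails. The equation for the expected wealth is that of Bouchaud's trap model \cite{Bou,BF}. Most of the work consists in bounding the fluctuations around this expectation, uniformly in $t$ and $N$.

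Section \ref{S:self} contains the self-similar asymptotics, the probabilistic representation and the description of the finite market. The results on tails and large deviations are stated in Section \ref{S:main}. Section \ref{S:sums} provides estimates for randomly weighted sums. The proofs are in Section \ref{S:proofs}.

\section{Self-similar asymptotics for the solutions}\label{S:self}

It is assumed throughout that
\[
\text{\it $L$ and $R$ are bounded and non-negative, $\E[L+R]=1$ and $a:=\E[R]>0$.}
\]
Denote by $\pi$ the law of $\g$ and put
\[
F(y):=P\{\g\le y\},\qquad G(x):=F(1/x)=P\{1/\g\ge x\}.
\]
For $p\ge1$ such that $\E[L^p]<1$ define
\[
c_p(y):=1-\E[(1-y+yL)^p],\qquad \varphi(p):=\E[R^p]\int\frac{y^p}{c_p(y)}\,\pi(dy).
\]
By convexity $c_p(y)\ge y(1-\E[L^p])$. Also, $c_1(y)=ay$ and $\varphi(1)=1$. We call $p>1$ \emph{admissible} if $\E[L^p]<1$ and $\varphi(p)<1$. The condition $\E[L^p+R^p]<1$ is sufficient for this, so in the CCM model every $p>1$ is admissible. We shall use two hypotheses.
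\begin{itemize}
\item[(H1)] Some $p>1$ is admissible.
\item[(H2)] Either $\E[1/\g]\le C_0$, or $F(ry)\le C_0r^\beta F(y)$ for all $r,y\in(0,1]$, for some constants $C_0\ge1$ and $0<\beta<1$.
\end{itemize}
In both cases of (H2) one has $F(y)\le C_0y^\beta$ for all $y>0$. We write $G\in RV(-\a)$ if $G$ is regularly varying at infinity with index $-\a$. For $\a>0$ this implies (H2), by Potter's bounds \cite{BGT}.

\subsection{Convergence to self-similar solutions}

Let $(L_k,R_k)_{k\ge1}$ be i.i.d. copies of $(L,R)$, independent of $\g$, and set
\begin{equation}\label{weights}
\Lambda_k:=1-\g+\g L_k,\qquad \Pi_k:=\Lambda_1\cdots\Lambda_k,\qquad b_k:=R_k\Pi_{k-1},\qquad T_k:=\g b_k,
\end{equation}
with $\Pi_0=1$. Then $\varphi(p)=\E[\sum_kT_k^p]$. In particular $\varphi$ is convex, and if $p$ is admissible then so is every number in $(1,p]$. Consider the fixed point equation
\begin{equation}\label{fix}
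Z\stackrel{\CL}{=}\sum_{k\ge1}T_kZ^{(k)},
\end{equation}
where the $Z^{(k)}$ are i.i.d. copies of $Z\ge0$, independent of $\g$ and of the $(L_k,R_k)$.

\begin{proposition}\label{P:steady}
Assume {\rm(H1)}. Equation \eqref{fix} has a unique solution with $\E[Z]=1$, and $\E[Z^p]<+\infty$ for every admissible $p$. Put
\[
W_\infty:=\sum_{k\ge1}b_kZ^{(k)} .
\]
The steady states of \eqref{eq.1} with type distribution $\pi$ and finite mean stake are exactly the laws of $(\g,cW_\infty)$, $c\ge0$. Moreover $\E[W_\infty|\g]=1/\g$.
\end{proposition}

The rescaling factor is the solution $u$ of the renewal equation
\begin{equation}\label{defu}
u(t)=\E[\g e^{-a\g t}]+a\int_0^t\E[\g e^{-a\g(t-s)}]\,u(s)\,ds .
\end{equation}
It is the mean stake at time $t$ when all agents start with unit wealth. Put $\ell(t):=\E[\min(t,1/\g)]$.

\begin{theorem}[Self-similar limit]\label{T:conv}
Assume {\rm(H1)} and {\rm(H2)}. Let $(\g,W_t)$ have law $\rho_t$, and suppose that $M:=\E[W_0]\in(0,+\infty)$. Then
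\[
\Big(\g,\frac{W_t}{Mu(t)}\Big)\quad\text{converges in law to}\quad(\g,W_\infty)\qquad(t\to+\infty).
\]
The function $u$ decreases to $1/\E[1/\g]$. If $G\in RV(-\a)$ with $0<\a\le1$, then
\begin{equation}\label{asu}
u(t)\sim\frac{1}{\Gamma(\a)\Gamma(1+\a)\Gamma(2-\a)\,\ell(at)} .
\end{equation}
\end{theorem}

\begin{remark}
The mean wealth is conserved. When $\E[1/\g]=+\infty$ one nevertheless has $W_t\to0$ in probability: the wealth condenses on a vanishing fraction of the agents. The others are described by a steady state of infinite mean, at a slowly decreasing scale. In the CCM model $u(t)\sim1/\log t$.
\end{remark}

\subsection{Probabilistic representation of the solution}\label{S:rep}

Attach to every finite word $v$ of positive integers an independent copy of three independent objects: a pair $(\g,X)$ of law $\rho_0$, a sequence $(L_k,R_k)_{k\ge1}$, and the points $\tau_1<\tau_2<\cdots$ of a Poisson process $(\nu_t)$ of unit rate. Unmarked symbols refer to the empty word, and a superscript $(v)$ denotes the same quantity computed in the subtree rooted at $v$. Define recursively
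\begin{equation}\label{rep}
W_t=\Pi_{\nu_t}X+\sum_{k\le\nu_t}b_k\,S^{(k)}_{t-\tau_k},\qquad S_t:=\g W_t .
\end{equation}
Let $T_v$ be the product of the weights $T_k$, and $\tau_v$ the sum of the delays $\tau_k$, along the path from the root to $v$. The number of words with $\tau_v\le t$ is a Yule process, so the recursion stops almost surely. Conditioning on $\tau_1$ shows that the law of $(\g,W_t)$ satisfies
\[
\rho_t=e^{-t}\rho_0+\int_0^te^{-s}Q^+(\rho_{t-s},\rho_{t-s})\,ds .
\]
Hence it solves \eqref{eq.1}. The solution is unique because $Q^+$ is Lipschitz in total variation.

For $p\ge1$ with $\E[L^p]<1$ and $f\ge0$, the gamma law of $\tau_k$ gives
\begin{equation}\label{campbell}
\E[\Pi_{\nu_t}^p|\g]=e^{-c_p(\g)t},\qquad
\E\Big[\sum_kb_k^pf(\tau_k)\Big|\g\Big]=\E[R^p]\int_0^\infty e^{-c_p(\g)s}f(s)\,ds .
\end{equation}
The mean wealth after a collision is at most the sum of the two incoming means, so $\E[W_t]\le Me^t$. Thus $A(t):=\E[S_t]$ is locally bounded and
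\begin{equation}\label{mean}
m(t,\g):=\E[W_t|\g]=e^{-a\g t}\,\E[X|\g]+a\int_0^te^{-a\g(t-s)}A(s)\,ds .
\end{equation}
In particular $A=u$ if $X\equiv1$. We shall construct $Z$ on the same tree, as the limit of $\sum_{|v|=j}T_v$ when $j\to+\infty$. Then \eqref{fix} holds almost surely and $Z=\g W_\infty$.

\subsection{The finite market}\label{S:finite}

Let $(\xi,\eta)$ be an exchangeable random vector in $[0,1]^2$ such that $\E[\xi^2]<\E[\xi]$. There are $N$ agents, with i.i.d. types $\g_1,\dots,\g_N$ of law $\pi$, fortunes $w_i(t)$ and stakes $s_i(t)=\g_iw_i(t)$. Initially $w_i(0)=1$. Each pair $\{i,j\}$ trades at rate $1/N$, with a new copy of $(\xi,\eta)$, according to
\[
(w_i,w_j)\longmapsto(w_i-\xi s_i+\eta s_j,\ w_j+\xi s_i-\eta s_j).
\]
The corresponding kernel is $(L,R)=(1-\xi,\eta)$. It satisfies $\E[L^2+R^2]<1$, so $p=2$ is admissible. In the CCM model $\eta=1-\xi$ is uniform. Let $u_N$ be the solution of \eqref{defu} with $\pi$ replaced by $\pi_N:=N^{-1}\sum_i\d_{\g_i}$.

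\begin{theorem}[Limit of the finite market]\label{T:finite}
Assume {\rm(H2)}, and let $t=t_N\to+\infty$ at an arbitrary speed as $N\to+\infty$. Then
\[
\frac1N\sum_{i=1}^N\d_{(\g_i,\,w_i(t)/u_N(t))}
\]
converges weakly, in probability, to the law of $(\g,W_\infty)$.
\end{theorem}

\section{Main results: large deviations and Pareto laws}\label{S:main}

Some more notation is needed. For $\a>0$ put $\bar\a:=\min(\a,1)$ and
\[
h(y):=\int_0^1e^{-y(1-r)}r^{\bar\a-1}dr\qquad(y\ge0).
\]
This function decreases from $1/\bar\a$ to $0$, and $yh(y)\to1$ as $y\to+\infty$. Therefore
\begin{equation}\label{Psi}
\Psi(z):=
\left\{\begin{array}{ll}
1&\text{if $z=0$,}\\
\big(z\,h^{-1}(z)\big)^\a&\text{if $0<z<1/\bar\a$,}\\
0&\text{if $z\ge1/\bar\a$}
\end{array}\right.
\end{equation}
is continuous. For $\a\ge1$ and $z>0$, $\Psi(z)^{1/\a}$ is the largest root $q$ of $q=1-e^{-q/z}$.

Risky trades produce a tail of their own under the following condition.
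\begin{itemize}
\item[(K)] There is $\kappa>1$ with $\E[L^\kappa]<1$ and $\varphi(\kappa)=1$, and the law of $\log R$ given $R>0$ is not concentrated on an arithmetic progression.
\end{itemize}
Then $\varphi$ is strictly convex and every $p\in(1,\kappa)$ is admissible. We use the following known theorem, see \cite[Section 4]{JO} and the earlier work \cite{Liu}. {\it Let $(T_k)_{k\ge1}$ be non-negative, with at least two positive terms with positive probability, and with $\log T_1$ non-arithmetic on $\{T_1>0\}$. Suppose that $\E\sum T_k=\E\sum T_k^\kappa=1$ with $\kappa>1$, and that $\E(\sum T_k)^\kappa$ and $\E\sum T_k^\kappa\log^+T_k$ are finite. Then the solution of \eqref{fix} with mean one satisfies}
\begin{equation}\label{goldie}
P\{Z>x\}\sim Hx^{-\kappa}\qquad\text{\it for some $H\in(0,+\infty)$.}
\end{equation}
These assumptions follow from (K) if $P\{\g<1\}>0$. Indeed, $\E[L^q]<1$ for some $q>\kappa$, and then $\sum T_k\in L^q$ by Minkowski's inequality. When $\E[1/\g]<+\infty$ we put
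\[
K_0:=H\,\E[R^\kappa]\int\frac{\pi(dy)}{c_\kappa(y)}\in(0,+\infty).
\]

\begin{theorem}[Large deviations]\label{T:LD}
Let $G\in RV(-\a)$ with $\a>0$, let $W_0$ be bounded with mean $M>0$, and let $x_t\to+\infty$ as $t\to+\infty$.
\begin{itemize}
\item[(i)] If some $p>\a$ is admissible, then
\begin{equation}\label{LD1}
P\Big\{\frac{W_t}{Mu(t)}>x_t\Big\}=G(x_t)\Big[\Psi\Big(\frac{x_t}{at}\Big)+o(1)\Big].
\end{equation}
\item[(ii)] If $\a>1$, {\rm(K)} holds and $x_t\le t^B$ for some constant $B$, then
\begin{equation}\label{LD2}
P\Big\{\frac{W_t}{Mu(t)}>x_t\Big\}=G(x_t)\Big[\Psi\Big(\frac{x_t}{at}\Big)+o(1)\Big]+\frac{K_0+o(1)}{x_t^\kappa}.
\end{equation}
If in addition $\liminf x_t/(at)>1$, the probability is asymptotic to $K_0x_t^{-\kappa}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Tail of the limit]\label{T:tail}
Let $\a>0$.
\begin{itemize}
\item[(i)] Suppose that some $p>\a$ is admissible. Then $x\mapsto P\{W_\infty>x\}$ belongs to $RV(-\a)$ if and only if $G$ does, and in this case $P\{W_\infty>x\}\sim G(x)$.
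\item[(ii)] If $G\in RV(-\a)$ with $\a>1$ and {\rm(K)} holds, then $P\{W_\infty>x\}\sim G(x)+K_0x^{-\kappa}$.
\end{itemize}
\end{theorem}

\begin{remark}
In both cases of {\rm Theorem \ref{T:LD}} the probability is asymptotic to $P\{W_\infty>x_t\}$ whenever $x_t=o(t)$. This is the analogue of the main theorem of \cite{BL13}, but the cause is different. There the deviation comes from one large summand. In \eqref{LD1} it comes from an exceptionally small type, which accumulates many ordinary summands, and this is why the tail ends at a front moving with finite speed.

The single large summand reappears in the second term of \eqref{LD2}. If $1<\a<\kappa$, the solution has Pareto index $\a$ below the level $at$ and index $\kappa$ above it, up to any power of $t$. The second index is invisible in the leading term of the stationary tail.
\end{remark}

For the finite market, let $w_{(1)}\ge w_{(2)}\ge\cdots$ be the ordered fortunes and $\g_{(1)}\le\g_{(2)}\le\cdots$ the ordered types.

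\begin{theorem}[Pareto law in the finite market]\label{T:zipf}
Let $G\in RV(-\a)$ with $0<\a<2$. Let $N\to+\infty$, $x=x_N\to+\infty$ and $t=t_N$ with $x=o(t)$. The following limits hold in probability.
\begin{itemize}
\item[(i)] If $NG(x)\to+\infty$, then $\#\{i:w_i(t)>xu_N(t)\}/(NG(x))\to1$.
\item[(ii)] If $NG(x)\to1$, then $u_N(t)N^{-1}\sum_i\g_i^{-1}\to1$, and $\g_{(k)}w_{(k)}(t)/u_N(t)\to1$ for every fixed $k$.
\end{itemize}
\end{theorem}

\begin{corollary}[The CCM model]\label{C:CCM}
In the CCM market let $N\to+\infty$ and $t=t_N\to+\infty$ arbitrarily, and put $l_N:=\log\min(N,t)$.
\begin{itemize}
\item[(i)] The empirical distribution of the numbers $l_Nw_i(t)$ converges in probability to the law of $W_\infty$, and $P\{W_\infty>x\}\sim1/x$.
\item[(ii)] If $x\to+\infty$ and $x=o(\min(N,t))$, then $(x/N)\,\#\{i:l_Nw_i(t)>x\}\to1$ in probability.
\item[(iii)] If $t/N\to+\infty$, the finite dimensional laws of $(w_{(k)}(t)\log N/N)_{k\ge1}$ converge to those of $(1/\tau_k)_{k\ge1}$, where the $\tau_k$ are the points of a unit Poisson process.
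\end{itemize}
\end{corollary}

\section{Large deviations for randomly weighted sums}\label{S:sums}

In this section $\g\in(0,1]$ is a fixed number. Let $X$ be a random variable and let $(X_k(s))_{s\ge0}$, $k\ge1$, be i.i.d. measurable processes. They are independent of one another, of the $(L_k,R_k)$ and of the Poisson process. We study
\[
Y_t:=\Pi_{\nu_t}X+\sum_{k\le\nu_t}b_kX_k(t-\tau_k).
\]
The effective number of summands is
\[
n:=1+\min(t,1/\g).
\]
From now on $f_1\lesssim f_2$ means $f_1\le Cf_2$ with $C$ independent of time, of $\g$, of the level $x$ and of $N$. We often use that $(1+t)^re^{-c\g t}\lesssim n^r$ for fixed $r,c>0$. The basic assumption, for some $c\in(0,1]$, is
\begin{equation}\label{contr}
\|\Lambda_1\|_q\le1-c\g .
\end{equation}
If $\E[L^q]<1$ it holds for every $\g$, with $c=1-\|L\|_q$. For arbitrary $q\ge1$ it holds with $c=a/2$ for all sufficiently small $\g$, by Taylor's formula.

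A non-increasing function $g:[0,+\infty)\to(0,+\infty)$ will be called \emph{$\d$-moderate}, where $0<\d\le1/2$, if
\[
g(s)\lesssim\Big(\frac{1+t}{1+s}\Big)^{1-\d}g(t)\qquad(0\le s\le t).
\]
For such a function and $r\ge1$,
\begin{equation}\label{mod}
g(t/2)\lesssim g(t),\qquad g(0)+\int_0^tg\lesssim(1+t)g(t),\qquad\int_0^tg^r\lesssim(1+t)^{r-\d(r-1)}g(t)^r .
\end{equation}
The third bound follows from the second and $g^r\le g(0)^{r-1}g$.

We need two inequalities for independent random variables $\zeta_k$. If they are centered and $1\le r\le2$, then by \cite{vBE}
\begin{equation}\label{vbe}
\E\Big|\sum\zeta_k\Big|^r\le2\sum\E|\zeta_k|^r .
\end{equation}
If they are non-negative, $p>1$ and $l=\lceil p\rceil$, then
\begin{equation}\label{jo}
\E\Big(\sum\zeta_k\Big)^p\le\sum\E[\zeta_k^p]+\Big(\sum\|\zeta_k\|_{l-1}\Big)^p .
\end{equation}
This is the argument of \cite[Lemma 4.1]{JO}. Write $(\sum\zeta_k)^l=\sum\zeta_k^l+V$, where the sum $V$ of the mixed terms has mean at most $(\sum\|\zeta_k\|_{l-1})^l$, and use the subadditivity and concavity of $y\mapsto y^{p/l}$.

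\begin{lemma}\label{L:moment}
Let $q>1$ and assume \eqref{contr}. Let $g$ be $\d$-moderate, $\|X\|_q\lesssim g(0)$ and $\|X_1(s)\|_q\lesssim g(s)$. Then
\begin{equation}\label{mom}
\|Y_t\|_q\lesssim n\,g(t)
\end{equation}
and, with $\vt:=\d\,(1-1/\min(q,2))$,
\begin{equation}\label{conc}
\|Y_t-\E Y_t\|_q\lesssim n^{1-\vt}g(t).
\end{equation}
\end{lemma}

\begin{proof}
\underline{Proof of \eqref{mom}.} Apply Minkowski's inequality conditionally on the Poisson process, with $\|b_k\|_q\lesssim(1-c\g)^{k-1}$. The terms with $\tau_k\le t/2$ contribute at most $Cg(t/2)\min(\nu_t,1/(c\g))$, which has norm $\lesssim ng(t)$. The other terms and $\Pi_{\nu_t}X$ contribute at most
\[
C(1-c\g)^{\nu_{t/2}}\Big(g(0)+\sum_{t/2<\tau_k\le t}g(t-\tau_k)\Big).
\]
The two factors are independent. The first has $L^q$ norm at most $e^{-c\g t/(2q)}$. Dividing time into unit intervals, one sees that the second has norm $\lesssim g(0)+\int_0^tg$. Hence
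\begin{equation}\label{old}
\Big\|\Pi_{\nu_t}X+\sum_{t/2<\tau_k\le t}b_kX_k(t-\tau_k)\Big\|_q\lesssim(1+t)\,e^{-c\g t/(2q)}g(t),
\end{equation}
and \eqref{mom} follows.

\underline{Proof of \eqref{conc}.} Let $\tilde Y$ start from $X$ and, at each point $s$ of a unit Poisson process, jump by
\[
J_s=\g(L-1)\tilde Y_{s-}+RX_1(s),
\]
with new copies of $(L,R)$ and $X_1$. By time reversal $\tilde Y_s$ has the law of $Y_s$ for every $s$. Since $\g n\le2$, \eqref{mom} gives $\|J_s\|_q\lesssim g(s)$. The drift of $\tilde Y$ is $-a\g\tilde Y_s+a\E[X_1(s)]$, so
\[
\tilde Y_t-\E\tilde Y_t=e^{-a\g t}(X-\E X)+\int_0^te^{-a\g(t-s)}d\mathcal M_s,
\]
where $\mathcal M$ is the compensated sum of the jumps. The first term has norm $\lesssim e^{-a\g t}g(0)\lesssim n^{1-\d}g(t)$.

By Novikov's inequality \cite{No}, the compensated integral of a predictable $f$ against a Poisson measure of intensity $\mu$ has $q$-th absolute moment at most
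\[
C_q\,\E\int|f|^qd\mu+C_q\,\J\{q>2\}\,\E\Big(\int f^2d\mu\Big)^{q/2}.
\]
Together with Minkowski's inequality, this bounds the norm of the second term by a multiple of
\[
\sum_{r\in\{q,\min(q,2)\}}\Big(\int_0^te^{-a\g(t-s)}g(s)^rds\Big)^{1/r}.
\]
Split the integral at $t/2$. By \eqref{mod} it is
\[
\lesssim g(t)^r\big(n+e^{-a\g t/2}(1+t)^{r-\d(r-1)}\big)\lesssim g(t)^rn^{r-\d(r-1)},
\]
which proves \eqref{conc}.
\end{proof}

The next lemma isolates the contribution of one large summand. Put $\bar X_k(s):=X_k(s)-\E[X_k(s)]$.

\begin{lemma}\label{L:jump}
Let $1<r\le2$, let $j\ge1$ be an integer, and assume \eqref{contr} with $q=rj$. Suppose that $|X|\lesssim1$ and $\|X_1(s)\|_r\lesssim1$. Then, with $\vt:=(1-1/r)/2$, for every $x>0$
\[
P\{|Y_t-\E Y_t|>x\}\le\E\Big[\sum_{k\le\nu_t}\J\Big\{b_k|\bar X_k(t-\tau_k)|>\frac{x}{4j}\Big\}\Big]+C\Big(\frac{n^{1-\vt}}{x}\Big)^{rj}.
\]
\end{lemma}

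\begin{proof}
Write $Y_t=Y_t'+\sum_{k\le\nu_t}\zeta_k$, with $\zeta_k=b_k\bar X_k(t-\tau_k)$. Then $\E Y_t'=\E Y_t$, and Lemma \ref{L:moment} applies to $Y_t'$ with $q=rj$, $g\equiv1$ and $\d=1/2$. Hence $P\{|Y_t'-\E Y_t'|>x/2\}\lesssim(n^{1-\vt}/x)^{rj}$.

Given the weights and the Poisson process, the $\zeta_k$ are independent and centered. We use the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. If $|\sum\zeta_k|>2jz$ and all $|\zeta_k|\le z$, the partial sums must make $j$ successive displacements of size larger than $z$, since each of them, stopped when it first exceeds $z$, has size at most $2z$. Doob's inequality and \eqref{vbe} therefore give, conditionally,
\[
P\Big\{\Big|\sum\zeta_k\Big|>2jz\Big\}\le\sum P\{|\zeta_k|>z\}+\Big(2z^{-r}\sum\E|\zeta_k|^r\Big)^j .
\]
Take $z=x/(4j)$. By Minkowski's inequality $\|\sum_{k\le\nu_t}b_k^r\|_j\lesssim\|\min(\nu_t,1/\g)\|_j\lesssim n$. So the last term has expectation $\lesssim(n^{1/r}/x)^{rj}$, and $1/r\le1-\vt$.
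\end{proof}

\section{Proofs}\label{S:proofs}

\subsection{Preliminary results}

\begin{proof}[Proof of Proposition \ref{P:steady}]
The statements on \eqref{fix} are classical, see \cite{DL,Liu}; we recall the argument. Let $p$ be admissible. Then $\sum T_k\in L^p$ by \eqref{contr}, and by \eqref{jo} the martingale $Z_j:=\sum_{|v|=j}T_v$ satisfies
\[
\E[Z_{j+1}^p]\le\varphi(p)\E[Z_j^p]+\|Z_j\|^p_{\lceil p\rceil-1}\,\E\Big(\sum T_k\Big)^p .
\]
By induction on $\lceil p\rceil$ it is bounded in $L^p$. Its limit $Z$ has mean one and solves \eqref{fix}. A solution $Z'$ of finite mean $c$ has the law of $\sum_{|v|=j}T_vZ'_v$, with independent copies $Z_v'$. Truncation and \eqref{vbe}, with an admissible $p\le2$, show that $\sum_{|v|=j}T_v(Z_v'-c)\to0$ in $L^1$, because $\E\sum_{|v|=j}T_v^p=\varphi(p)^j\to0$. Thus $Z'$ has the law of $cZ$.

One has $W_\infty=\Lambda_1W'+R_1Z^{(1)}$, where $(\g,W')$ has the law of $(\g,W_\infty)$ and is independent of $(L_1,R_1,Z^{(1)})$. Since $Z^{(1)}$ has the law of $\g W_\infty$, we obtain a steady state. Conversely, apply \eqref{rep} to a steady state and let $t\to+\infty$. By \eqref{campbell}, $\Pi_{\nu_t}X\to0$ in probability. Hence the state is the law of $(\g,\sum b_kS^{(k)})$, where the $S^{(k)}$ are copies of its stake, and this stake solves \eqref{fix}. Finally $\sum_k\E[b_k|\g]=1/\g$.
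\end{proof}

Put $U(t):=1+a\int_0^tu$. Part (iv) of the next lemma is a version of the strong renewal theorem with infinite mean, compare \cite{Er}. It is elementary here because $u$ is monotone.

\begin{lemma}\label{L:u}
\begin{itemize}
\item[(i)] For every $\pi$, the function $u$ is convex, $0<u\le1$, and $u(t)\downarrow1/\E[1/\g]$.
\item[(ii)] Under {\rm(H2)}, $u$ is $\d$-moderate for some $\d$, $u(0)\gtrsim1$, and
\begin{equation}\label{ratio}
0\le u(t-s)-u(t)\lesssim\frac st\,u(t)\qquad(0\le s\le t/2).
\end{equation}
If $X\equiv1$, then
\begin{equation}\label{meanstake}
\Big|\frac{\g\,m(t,\g)}{u(t)}-1\Big|\lesssim\frac1{1+\g t}.
\end{equation}
Here $\d$ and the constants depend only on $a$, $C_0$ and $\beta$.
\item[(iii)] Under {\rm(H2)}, for every initial datum with $M<+\infty$ and every $t\ge16$,
\begin{equation}\label{Au}
|A(t)/u(t)-M|\lesssim Mt^{-1/2}+\E[Xe^{-a\g\sqrt t}].
\end{equation}
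\item[(iv)] Let $t\to+\infty$ along a sequence, along which $\pi$ is allowed to vary. If $\ell(zt)/\ell(t)\to z^{1-\a}$ for all $z>0$, with $0<\a\le1$, then \eqref{asu} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X\equiv1$. By \eqref{mean}, $f_t:=\g^{1/2}m(t,\g)$ solves $f_t'=-a\mathcal Bf_t$ in $L^2(\pi)$, where $\mathcal Bf:=\g f-\g^{1/2}\langle\g^{1/2},f\rangle$. The bounded operator $\mathcal B$ is self-adjoint, and $\langle f,\mathcal Bf\rangle=\Var(\g^{1/2}f)\ge0$. Hence $u(t)=\langle\g^{1/2},e^{-at\mathcal B}\g^{1/2}\rangle$ is completely monotone, with $u(0)=\E[\g]$. From \eqref{defu},
\begin{equation}\label{laplace}
\hat U(\lm):=1+a\int_0^\infty e^{-\lm t}u(t)\,dt=\Big(\E\Big[\frac{\lm}{\lm+a\g}\Big]\Big)^{-1}.
\end{equation}
Multiplying by $\lm/a$ and letting $\lm\downarrow0$ gives the limit of $u$.

(ii) If $\E[1/\g]\le C_0$, then $1/C_0\le u\le1$, so $u$ is moderate. In the other case put
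\[
\Theta(t):=\E\Big[\frac1{1+a\g t}\Big]=\int_0^\infty F\Big(\frac z{at}\Big)\frac{dz}{(1+z)^2}.
\]
By \eqref{laplace}, $1/\Theta(t)=\int_0^\infty e^{-r}U(rt)\,dr$. As $U$ is increasing and concave, $U(t)/e\le1/\Theta(t)\le U(t)$. Let $t,K\ge1$. Use (H2) for $z\le at$ and $F(y)\le C_0y^\beta$ for $z>at$ to get
\[
\Theta(Kt)\le C_0K^{-\beta}\Big(\Theta(t)+\frac1{(1-\beta)at}\Big)\lesssim K^{-\beta}\Theta(t),
\]
since $\Theta(t)\ge1/(2t)$. We can therefore fix $K\ge3$ such that $U(Kt)\ge2U(t)$ for $t\ge1$. With $\d:=1/(K-1)$, concavity gives
\[
\d U(t)\le atu(t)\le U(t)\qquad(t\ge1).
\]
The first inequality shows that $t^{-\d}U(t)$ increases. It follows that $u(s)\le\d^{-1}(t/s)^{1-\d}u(t)$ for $1\le s\le t$. Moreover $\d\le u\le1$ on $[0,1]$. So $u$ is $\d$-moderate.

In both cases convexity gives $u(t-s)-u(t)\le(2s/t)u(t/2)$, which is \eqref{ratio}. The bound \eqref{meanstake} is trivial for $t\le1$. For $t\ge1$ write
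\[
\g m(t,\g)-u(t)=(\g-u(t))e^{-a\g t}+\int_0^ta\g e^{-a\g s}\big(u(t-s)-u(t)\big)ds .
\]
By \eqref{ratio}, the integral over $s\le t/2$ is $\lesssim u(t)/(1+\g t)$. By \eqref{mod} and $1\lesssim tu(t)$, the rest is $\lesssim(1+\g t)e^{-a\g t/2}u(t)$ in absolute value.

(iii) Let $A_0(t):=\E[\g Xe^{-a\g t}]$, a non-increasing function, and $M(r):=a\int_r^\infty A_0=\E[Xe^{-a\g r}]$. Solving the renewal equation given by \eqref{mean}, we find
\[
A(t)=A_0(t)+a\int_0^tu(t-s)A_0(s)\,ds .
\]
The range $s\le\sqrt t$ gives $u(t)(M-M(\sqrt t))(1+O(t^{-1/2}))$. The range $\sqrt t<s\le t/2$ gives $O(u(t)M(\sqrt t))$. The rest is at most $A_0(t/2)U(t)\lesssim tA_0(t/2)u(t)\lesssim u(t)M(t/4)$, and $t/4\ge\sqrt t$.

(iv) The identity $y/(1+y)=\int_0^\infty2\min(y,z)(1+z)^{-3}dz$ turns \eqref{laplace} into
\[
\frac1{\hat U(\lm/t)}=\frac{\lm}{at}\int_0^\infty\ell\Big(\frac{atz}{\lm}\Big)\frac{2\,dz}{(1+z)^3}.
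\]
Since $\ell(zs)\le\max(1,z)\ell(s)$, dominated convergence gives
\[
\frac{\ell(at)}{at}\,\hat U(\lm/t)\to\frac{\lm^{-\a}}{\Gamma(2-\a)\Gamma(1+\a)}.
\]
By the continuity theorem for Laplace transforms, $\ell(at)U(zt)/(at)\to z^\a/(\Gamma(2-\a)\Gamma(1+\a)^2)$. These functions of $z$ are concave, so their derivatives at $z=1$ converge too. This is \eqref{asu}.
\end{proof}

The next coupling estimate is the main step. For Theorem \ref{T:LD}(ii) it is essential that the exponent $\s$ does not degenerate as $p\uparrow\kappa$.

\begin{proposition}\label{P:rate}
Assume {\rm(H1)} and {\rm(H2)}, and let $X$ be bounded. For every $q>1$ there is $\s>0$ such that, for every admissible $p\le q$,
\[
\|S_t-Mu(t)Z\|_p\le C_p\,u(t)(1+t)^{-\s}\qquad(t\ge0).
\]
In particular $\|S_t\|_p\lesssim u(t)$.
\end{proposition}

\begin{proof}
Put $\s:=\min(\beta/(2q),\d/2)$ and $g(t):=u(t)(1+t)^{-\s}$, which is $\d/2$-moderate. From $F(y)\le C_0y^\beta$ we get $\E[e^{-s\g}]\lesssim s^{-\beta}$. Hence \eqref{Au} gives
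\begin{equation}\label{Au2}
|A(t)-Mu(t)|\lesssim u(t)(1+t)^{-\beta/2},
\end{equation}
and it suffices to show that $D_t:=S_t-A(t)Z$ satisfies $\|D_t\|_p\lesssim g(t)$. By \eqref{rep} and \eqref{fix},
\begin{equation}\label{Drec}
D_t=\sum_{k\le\nu_t}T_kD^{(k)}_{t-\tau_k}+\CE_t,\qquad
\CE_t:=\g\Pi_{\nu_t}X+\sum_{k\ge1}T_k\big(A(t-\tau_k)\J\{\tau_k\le t\}-A(t)\big)Z^{(k)} .
\end{equation}
Both $D_t$ and $\CE_t$ are centered.

\underline{Step 1.} We show that $\|\CE_t\|_p\lesssim g(t)$. The norm is bounded for $t\le4$, so let $t\ge4$ and condition on $\g$. By \eqref{ratio} and \eqref{Au2}, the terms with $\tau_k\le\sqrt t$ have total norm $\lesssim u(t)t^{-\beta/2}$. Next take the terms with $\sqrt t<\tau_k\le t/2$, together with the parts $-A(t)T_kZ^{(k)}$ of all later terms. Their coefficients are $O(u(t))$, so their total norm is
\[
\lesssim u(t)\,\big\|(1-c\g)^{\nu_{\sqrt t}}\big\|_p\le u(t)\,e^{-c\g\sqrt t/p}.
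\]
By \eqref{old}, what remains has norm $\lesssim\g t\,e^{-c\g t/(2p)}u(t)$. The conditional norm of $\CE_t$ is thus $\lesssim u(t)(t^{-\beta/2}+e^{-c'\g\sqrt t})$ for some $c'>0$. Integrating its $p$-th power over $\g$ gives $\|\CE_t\|_p\lesssim u(t)t^{-\beta/(2p)}\lesssim g(t)$.

\underline{Step 2.} Put
\begin{equation}\label{kp}
k_p(s):=\E[R^p]\,\E[\g^pe^{-c_p(\g)s}].
\end{equation}
By \eqref{campbell}, $\E\sum_{k\le\nu_t}T_k^pf(t-\tau_k)=k_p*f(t)$. Moreover $\int_0^\infty k_p=\varphi(p)$ and $k_p(s)\lesssim(1+s)^{-p}$. We claim that there are $\theta<1$ and a function $g_*$, bounded above and below by multiples of $g^p$, such that
\begin{equation}\label{super}
k_p*g_*\le\theta g_* .
\end{equation}
First, $k_p*g^p(t)/g(t)^p\to\varphi(p)$. For $s\le t/2$ use \eqref{ratio} and dominated convergence; the range $s>t/2$ contributes $\lesssim t^{-p}\int_0^tg^p=o(g(t)^p)$ by \eqref{mod}. Fix $\theta\in(\varphi(p),1)$ and $t_0$ such that $k_p*g^p\le\theta g^p$ on $[t_0,+\infty)$, and let $g_*(t):=g(t)^pe^{\lm\min(t,t_0)}$ with $\lm>0$. Then \eqref{super} holds for $t\ge t_0$. For $t\le t_0$ one has $k_p*g_*(t)\le\|k_p\|_\infty g(0)^pe^{\lm t}/\lm$, so \eqref{super} holds there too if $\lm$ is large.

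\underline{Step 3.} Let
\[
D_{t,j}:=\sum_{|v|<j}T_v\,\CE^{(v)}_{t-\tau_v}\J\{\tau_v\le t\}.
\]
By iteration of \eqref{Drec}, almost surely $D_{t,j}=D_t$ for large $j$. By Fatou's lemma it is enough to prove $\sup_j\|D_{t,j}\|_p\lesssim g(t)$.

Let $p\le2$. The summands of generation $i$ are independent and centered, given the previous generations. By \eqref{vbe} and Steps 1 and 2, their sum has $p$-th absolute moment at most $Ck_p^{*i}*g_*(t)\le C\theta^ig_*(t)$. Summing the norms over $i$ gives the claim.

For $p>2$ we use induction on $\lceil p\rceil$. Put $d_j(t):=\E|D_{t,j}|^p$, and note that $D_{t,j+1}=\sum_{k\le\nu_t}T_kD^{(k)}_{t-\tau_k,j}+\CE_t$. Apply \eqref{jo} conditionally to the variables $T_k|D^{(k)}_{t-\tau_k,j}|$. The induction hypothesis for the admissible exponent $\lceil p\rceil-1$ yields, for every $\eps>0$,
\[
d_{j+1}(t)\le(1+\eps)\,k_p*d_j(t)+C_\eps\,\E\Big(\sum_{k\le\nu_t}T_kg(t-\tau_k)\Big)^p+C_\eps\,\E|\CE_t|^p .
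\]
By \eqref{mom} and Step 1, the last two terms are $\lesssim g_*(t)$. Choose $\eps$ with $(1+\eps)\theta<1$. Since $d_0=0$, \eqref{super} gives $\sup_jd_j\lesssim g_*$.
\end{proof}

We turn to the finite market. If $\pi$ satisfies (H2), then for every $\eps>0$ there is a constant with which $\pi_N$ satisfies (H2) with probability at least $1-\eps$, for each $N$. In the first case of (H2) this is Markov's inequality. In the second, use the linear bounds for the empirical distribution function $F_N$, see \cite[Section 10.4]{SW}: for a suitable $K=K(\eps)$, with probability at least $1-\eps$,
\[
F_N(y)\le KF(y)\quad\text{for all $y$},\qquad F_N(y)\ge F(y)/K\quad\text{whenever $F_N(y)>0$}.
\]
They imply $F_N(ry)\le K^2C_0r^\beta F_N(y)$. To prove convergence in probability we may therefore work on the event that $\pi_N$ satisfies (H2) with fixed constants. We call such types \emph{good}.

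Given the types, the means of the fortunes solve $m_i'=a(N^{-1}\sum_j\g_jm_j-\g_im_i)$. So $m_i(t)=m_N(t,\g_i)$, where $m_N$ is given by \eqref{mean} with $X\equiv1$ and $A=u_N$. For good types Lemma \ref{L:u}(ii) applies to $u_N$ and $m_N$, uniformly in $N$. We bound the fluctuations through the Dirichlet form of a dual chain, a method familiar for averaging processes \cite{AL}.

\begin{lemma}\label{L:var}
Conditionally on good types, for all large $N$ and all $t\ge1$,
\begin{equation}\label{var}
\Var(s_k(t))\lesssim u_N(t)^2\Big(\g_k+t^{-\d}+\frac1N\Big),\qquad
\frac1{N^2}\sum_{j,k}|\Cov(s_j(t),s_k(t))|\lesssim\frac{u_N(t)^2}{\sqrt N}.
\end{equation}
\end{lemma}

\begin{proof}
All expectations are conditional on the types, and we write $u,m$ for $u_N,m_N$. For $f\in\RE^N$ let $\bar f$ be the average of its coordinates. The generator of the market maps $\sum f_iw_i$ to $\sum(\CG f)_iw_i$, where $(\CG f)_i:=a\g_i(\bar f-f_i)$. The Markov semigroup $P_r:=e^{r\CG}$ is self-adjoint for the norm $\|f\|_*^2:=\sum f_i^2/\g_i$, and
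\[
\frac d{dr}\|P_rf\|_*^2=-2a\CD(P_rf),\qquad\CD(f):=\sum_i(f_i-\bar f)^2=\frac1N\sum_{i<j}(f_i-f_j)^2 .
\]
By the spectral theorem $\CD(P_rf)$ is non-increasing in $r$. Put $\theta:=\E[\xi^2]/a<1$ and $v(t):=\max_i\E[s_i(t)^2]$. Since $\xi,\eta$ and the stakes are non-negative, $\E(\xi s_i(t)-\eta s_j(t))^2\le2a\theta v(t)$. The quadratic variation of the martingale $r\mapsto\sum_i(P_{t-r}f)_iw_i(r)$ then gives
\begin{equation}\label{qv}
\Var\Big(\sum_if_iw_i(t)\Big)\le2a\theta\int_0^t\CD(P_rf)\,v(t-r)\,dr .
\end{equation}

Take $f_i=\g_iz_i$ with $z\in\RE^N$. Then $2a\int_0^\infty\CD(P_rf)dr\le\sum\g_iz_i^2$. Decomposing at the first jump of the chain, and using $\sum_iP_s(i,k)=m(s,\g_k)$, we get
\[
P_r(j,k)=\J\{j=k\}e^{-a\g_jr}+\frac1N\int_0^ra\g_je^{-a\g_j(r-s)}m(s,\g_k)\,ds .
\]
By \eqref{meanstake}, $\g_km(s,\g_k)\lesssim u(s)$ and $\int_0^ra\g_je^{-a\g_j(r-s)}u(s)ds\le\g_jm(r,\g_j)\lesssim u(r)$. Hence, with $|\cdot|_1$ and $|\cdot|_2$ the usual norms on $\RE^N$,
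\[
ar\,\CD(P_rf)\le\|P_{r/2}f\|_*^2=\sum_{j,k}z_jP_r(j,k)\g_kz_k\lesssim\frac{|z|_2^2}r+\frac{u(r)|z|_1^2}N .
\]

Let $V(t):=\sup_{s\le t}v(s)/u(s)^2$, which is finite because $s_i\le N$. Split the integral in \eqref{qv} at $r=\eps t$, with $0<\eps\le1/2$ and $t\ge1$. On the first part use \eqref{ratio}. The second is at most $V(t)\CD(P_{\eps t}f)\int_0^tu^2$. By \eqref{mod} and $u\le1$, the integral $\int_0^tu^2$ is both $\lesssim t^{2-\d}u(t)^2$ and $\lesssim tu(t)$. Therefore
\begin{equation}\label{varz}
\Var\Big(\sum_iz_is_i(t)\Big)\le V(t)u(t)^2\Big[\theta(1+C\eps)\sum_i\g_iz_i^2+C_\eps\Big(\frac{|z|_2^2}{t^\d}+\frac{|z|_1^2}N\Big)\Big].
\end{equation}

Choose $\eps$, and then $t_0$ and $N_0$, so that for coordinate vectors $z$ the bracket is at most some $\theta'<1$ when $t\ge t_0$ and $N\ge N_0$. On $[0,t_0]$, \eqref{qv} gives $\sup v\le C+\theta\sup v$, and $u(t_0)\gtrsim1$; thus $V(t_0)\lesssim1$. Since $\E[s_k(t)]\lesssim u(t)$, it follows that $V(t)\le C+\theta'V(t)$ for all $t$, that is, $V\lesssim1$.

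The first bound in \eqref{var} is now \eqref{varz} for a coordinate vector. Since $|z|_1^2\le N|z|_2^2$, \eqref{varz} also shows that the covariance matrix of the stakes has operator norm $\lesssim u(t)^2$. The sum of the absolute values of the entries of an $N\times N$ matrix is at most $N^{3/2}$ times its operator norm, and the second bound follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:conv}]
The representation \eqref{rep} is linear and monotone in the initial wealths. Split $X=\min(X,K)+(X-K)^+$. Proposition \ref{P:rate} applies to the first part. By \eqref{Au}, the mean stake generated by the second is $(\E(X-K)^++o(1))u(t)$. Hence
\[
\limsup_{t\to+\infty}\E|S_t/u(t)-MZ|\le2\,\E(X-K)^+ .
\]
Letting $K\to+\infty$ and dividing by $M\g$ shows that $W_t/(Mu(t))\to W_\infty$ in probability. The statements on $u$ follow from Lemma \ref{L:u}(i) and (iv), since $\ell(t)=\int_0^tG$ is regularly varying with index $1-\a$ by Karamata's theorem.
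\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LD}]
Write $x=x_t$, $\tilde W_t:=W_t/(Mu(t))$ and $\tilde m_t:=m(t,\g)/(Mu(t))$.

\underline{The conditional mean.} By Theorem \ref{T:conv}, $u$ is regularly varying with index $\bar\a-1$. By \eqref{Au2}, $A(rt)/(Mu(t))\to r^{\bar\a-1}$ uniformly for $r\in[1/2,1]$. The convergence also holds in $L^1(0,1)$, since the ratio is $\lesssim r^{\d-1}$. With $y=a\g t$, \eqref{mean} reads
\[
\frac{\tilde m_t}{at}=\frac{e^{-y}\,\E[X|\g]}{aMtu(t)}+\int_0^1e^{-y(1-r)}\frac{A(rt)}{Mu(t)}\,dr .
\]
Now $tu(t)\to+\infty$, and $h(y)\ge\int_{1/2}^1e^{-y(1-r)}dr\ge e^{-y/2}/2$. Treating $r\le1/2$ and $r\ge1/2$ separately, we obtain
\begin{equation}\label{profile}
\tilde m_t=(1+o(1))\,at\,h(a\g t)\qquad\text{uniformly in $\g\in(0,1]$.}
\end{equation}
The inequality $at\,h(a\g t)>x$ is equivalent to $\g<\Psi(x/(at))^{1/\a}/x$. By regular variation and monotonicity, $P\{\g<w/x\}/G(x)\to w^\a$ uniformly for $w$ in bounded subsets of $[0,+\infty)$. As $\Psi$ is continuous with compact support, it follows that
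\begin{equation}\label{meantail}
\lim_{\eps\downarrow0}\limsup_{t\to+\infty}\Big|\frac{P\{\tilde m_t>(1\pm\eps)x\}}{G(x)}-\Psi\Big(\frac x{at}\Big)\Big|=0 .
\end{equation}

\underline{Proof of (i).} By Proposition \ref{P:rate}, $\|S_s\|_p\lesssim u(s)$. Apply \eqref{conc} to \eqref{rep}, conditionally on $\g$: the conditional $L^p$ norm of $\tilde W_t-\tilde m_t$ is $\lesssim\g^{\vt-1}$. Choose $q\in(\a,p]$ such that $q(1-\vt)<\a$. Then $\E[\g^{-q(1-\vt)}]<+\infty$, and so
\[
P\{|\tilde W_t-\tilde m_t|>\eps x\}\lesssim(\eps x)^{-q}=o(G(x)).
\]
Together with \eqref{meantail} this gives \eqref{LD1}.

\underline{Proof of (ii).} Now $u$ is bounded away from zero. Take $\s$ from Proposition \ref{P:rate} with $q=\kappa$, and decrease it so that $\s<\a-1$. Fix $p\in(1,\kappa)$ with $B(\kappa-p)<\s$. Then
\begin{equation}\label{small}
t^{-\s}x^{-p}=o(x^{-\kappa}).
\end{equation}
We treat separately the types above and below a small fixed $y>0$.

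Let $b_k':=b_k\J\{\g>y\}$. Each $b_k'$ is bounded, and $\|b_k'\|_\kappa\lesssim(1-cy)^{k-1}$. For fixed $J$, \eqref{goldie}, the additivity of regularly varying tails of independent variables, and dominated convergence give
\[
x^\kappa P\Big\{\sum_{k\le J}b_k'Z^{(k)}>x\Big\}\to H\sum_{k\le J}\E[(b_k')^\kappa].
\]
For $1-cy<\varrho<1$,
\[
P\Big\{\sum_{k>J}b_k'Z^{(k)}>\eps x\Big\}\le\sum_{k>J}P\{b_k'Z^{(k)}>\eps x(1-\varrho)\varrho^{k-1}\}\le\frac{C_{\eps,\varrho}}{x^\kappa}\sum_{k>J}\Big(\frac{1-cy}\varrho\Big)^{\kappa(k-1)}.
\]
Letting $J\to+\infty$ and then $\eps\downarrow0$, we obtain
\[
x^\kappa P\{W_\infty>x,\ \g>y\}\to K_y:=H\,\E[R^\kappa]\int_{(y,1]}\frac{d\pi}{c_\kappa}.
\]
On $\{\g>y\}$ one has $|\tilde W_t-W_\infty|\le|S_t/(Mu(t))-Z|/y$. By Proposition \ref{P:rate} and \eqref{small}, this exceeds $\eps x$ with probability $o(x^{-\kappa})$. Therefore
\begin{equation}\label{fast}
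x^\kappa P\{\tilde W_t>x,\ \g>y\}\to K_y .
\end{equation}

For $\g\le y$ we use Lemma \ref{L:jump}. Fix $r\in(1,\min(\kappa,2))$, put $\vt=(1-1/r)/2$, and fix $j$ with $\vt^2rj>\kappa$. Let $y$ be so small that \eqref{contr} holds with $q=rj$ and $c=a/2$ for all $\g\le y$. By \eqref{goldie} and Proposition \ref{P:rate},
\[
P\{|S_s-A(s)|>z\}\lesssim z^{-\kappa}+(1+s)^{-\s}z^{-p}\qquad(z>0).
\]
Lemma \ref{L:jump} and \eqref{campbell} give, with $c>0$ and $C_\eps$ independent of $y$,
\[
P\{|\tilde W_t-\tilde m_t|>\eps x\,|\,\g\}\le C_\eps\Big[\frac1{\g x^\kappa}+\frac1{x^p}\int_0^t\frac{e^{-c\g(t-s)}}{(1+s)^\s}ds+\Big(\frac{n^{1-\vt}}x\Big)^{rj}\Big].
\]
The integral is $\lesssim t^{-\s}/\g+te^{-c\g t/2}\lesssim t^{-\s}\g^{-1-\s}$, and $\E[\g^{-1-\s}]<+\infty$. By \eqref{small}, the second term has expectation $o(x^{-\kappa})$. On $\{n\le x^{1+\vt}\}$ the third is at most $x^{-\vt^2rj}=o(x^{-\kappa})$. Thus
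\begin{equation}\label{slow}
P\{|\tilde W_t-\tilde m_t|>\eps x,\ \g\le y\}\le\frac{C_\eps\,\E[\g^{-1}\J\{\g\le y\}]+o(1)}{x^\kappa}+P\{n>x^{1+\vt}\},
\end{equation}
and the last probability is $o(G(x))$.

By \eqref{profile}, $\g\tilde m_t\lesssim1$, so for large $t$ the event $\{\tilde m_t>x\}$ is contained in $\{\g\le y\}$. Consequently $P\{\tilde W_t>x,\g\le y\}$ lies between $P\{\tilde m_t>(1+\eps)x\}$ and $P\{\tilde m_t>(1-\eps)x\}$, up to the error \eqref{slow}. Add \eqref{fast} and use \eqref{meantail}. Letting $t\to+\infty$, $y\downarrow0$ and $\eps\downarrow0$, in this order, proves \eqref{LD2}.

If $\liminf x/(at)>1$, then for small $\eps$ and large $t$ the events $\{\tilde m_t>(1-\eps)x\}$ and $\{n>x^{1+\vt}\}$ are empty, by \eqref{profile} and $n\le1+t$. No term involving $G(x)$ is left, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail}]
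(i) Apply \eqref{conc} with $X=0$, $X_k(s)=Z^{(k)}$ and $g\equiv1$, and let $t\to+\infty$. By Fatou's lemma,
\begin{equation}\label{statconc}
\E\big[|\g W_\infty-1|^p\,\big|\,\g\big]\lesssim\g^{\vt p}.
\end{equation}
In particular $G(x)\le2P\{W_\infty>x/2\}$ for large $x$. So, if either tail belongs to $RV(-\a)$, then $\E[\g^{-s}]<+\infty$ for all $s<\a$. Choosing $q\in(\a,p]$ with $q(1-\vt)<\a$, we get $P\{|W_\infty-1/\g|>\eps x\}=O(x^{-q})$ for every $\eps>0$. This is negligible with respect to the regularly varying tail, and the two tails are therefore equivalent.

(ii) Let $x_i\to+\infty$ be continuity points of the law of $W_\infty$, and take $X\equiv1$. By Theorem \ref{T:conv} there are increasing times $t_i\ge x_i^2$ such that $P\{W_{t_i}>x_iu(t_i)\}$ differs from $P\{W_\infty>x_i\}$ by at most $x_i^{-\kappa-1}$. Then \eqref{LD2} gives the assertion along $(x_i)$. Monotonicity extends it to all $x$.
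\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
Almost surely $\pi_N\to\pi$ weakly. We condition on good types and argue along any sequence of values of $N$ for which this convergence holds. Let $I,I'$ be independent uniform labels. It suffices to show that $(\g_I,s_I(t)/u_N(t))$ and $(\g_{I'},s_{I'}(t)/u_N(t))$ converge jointly to two independent copies of $(\g,Z)$. This gives the convergence of the first two moments of empirical averages of bounded continuous functions, and $(\g,s)\mapsto(\g,s/\g)$ is continuous.

Fix $K$. Follow backwards, during $[t-K,t]$, the trades of $I$, of $I'$, of their partners, and so on. Outside an event of probability at most $C_K/N$, on which a label is repeated, this exploration can be coupled with two independent Yule trees of duration $K$. The trees have i.i.d. uniform labels $J_l$ and i.i.d. collision coefficients, and are independent of the fortunes at time $t-K$. In a trade, a stake $s$ becomes $\Lambda s+\g Rs_*$, where $s_*$ is the stake of the partner. So, when the coupling succeeds,
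\[
s_I(t)=\sum_l\omega_l\,s_{J_l}(t-K).
\]
Here $l$ runs over the leaves of the first tree, and $\omega_l\in[0,1]$ is a product of factors $\Lambda$ and $\g R$. The same holds for $I'$.

Center the stakes in this sum and compute the second moment conditionally on the tree. By Lemma \ref{L:var}, the diagonal terms contribute at most $Cu_N(t-K)^2\,\E\sum\omega_l^2$, with $C$ independent of $K$. The other terms contribute at most $C_KN^{-1/2}u_N(t-K)^2$. By \eqref{meanstake}, replacing the means of the stakes by $u_N(t-K)$ costs, in $L^1$, at most
\[
C_Ku_N(t-K)\int\frac{\pi_N(dy)}{1+y(t-K)}=o(u_N(t-K)).
\]
By \eqref{ratio}, $u_N(t-K)/u_N(t)\to1$. The law of $(\g_I,(\omega_l))$ converges to the one obtained with i.i.d. types of law $\pi$. Let $\psi(K)$ be the value of $\E\sum\omega_l^2$ for this limit. We have shown that
\[
\limsup_{N\to+\infty}\E\Big|\sum_l\omega_l\frac{s_{J_l}(t-K)}{u_N(t)}-\sum_l\omega_l\Big|\le C\psi(K)^{1/2}.
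\]

On the other hand, by stationarity, $(\g,Z)$ has the law of $(\g,\sum\omega_lZ_l)$ on the limit tree, whose leaves carry independent copies $(\g_l,Z_l)$ of $(\g,Z)$. Since $\E[Z|\g]=1$, \eqref{statconc} with $p=2$ gives $\|\sum\omega_l(Z_l-1)\|_2\le C\psi(K)^{1/2}$. The sums $\sum\omega_l$ of the two trees are independent, so it only remains to check that $\psi(K)\to0$ as $K\to+\infty$. By \eqref{campbell} and \eqref{kp},
\[
\psi(K)=\E[e^{-c_2(\g)K}]+k_2*\psi(K).
\]
This renewal equation is defective, because $\int k_2=\varphi(2)<1$, and its bounded forcing term tends to zero. Hence $\psi(K)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zipf}]
Fix $K>2$ and $0<\eps<1$, and let $\mathcal I:=\{i:1/\g_i\le Kx\}$. Since $x=o(t)$, for good types \eqref{meanstake} gives
\begin{equation}\label{relaxed}
m_N(t,\g_i)=(1+o(1))\,u_N(t)/\g_i\qquad\text{uniformly in $i\in\mathcal I$.}
\end{equation}
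Call $i\in\mathcal I$ \emph{exceptional} if $|w_i(t)/u_N(t)-1/\g_i|>\eps x$. By Lemma \ref{L:var} and Chebyshev's inequality, the conditional expected number of exceptional agents is
\[
\lesssim(\eps x)^{-2}\sum_{i\in\mathcal I}\big[\g_i^{-1}+(t^{-\d}+N^{-1})\g_i^{-2}\big].
\]
As $\a<2$, Karamata's theorem gives $\E[\g^{-2}\J\{1/\g\le Kx\}]=O(x^2G(x))$, and $x^2G(x)\to+\infty$. From $\g^{-1}\le b+\g^{-2}/b$, with $b$ arbitrarily large, we deduce $\E[\g^{-1}\J\{1/\g\le Kx\}]=o(x^2G(x))$. Hence the number of exceptional agents is $o(NG(x))$ in probability.

(i) For fixed $c>0$, the number of agents with $1/\g_i>cx$ is $(c^{-\a}+o(1))NG(x)$ in probability. So the ratio in the statement lies between $(1+\eps)^{-\a}-K^{-\a}-o(1)$ and $(1-\eps)^{-\a}+o(1)$. Let $\eps\downarrow0$ and $K\to+\infty$.

(ii) With probability at least $1-K^{-\a}-o(1)$, all agents belong to $\mathcal I$ and none is exceptional. Thus $\max_i|w_i(t)/u_N(t)-1/\g_i|=o(x)$ in probability, and the same holds for the decreasing rearrangements. Since $x\g_{(k)}$ is tight, $\g_{(k)}w_{(k)}(t)/u_N(t)\to1$. The other assertion follows by summing \eqref{relaxed}, because $\sum_im_N(t,\g_i)=N$.
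\end{proof}

\begin{proof}[Proof of Corollary \ref{C:CCM}]
Here $G(x)=1/x$ for $x\ge1$, and $(N\g_{(k)})_k$ converges in finite dimensional law to $(\tau_k)_k$. In view of Theorems \ref{T:finite}, \ref{T:tail} and \ref{T:zipf}, we only have to show that $l_Nu_N(t)\to1$ in probability.

For $t\ge1$, the variable $\ell_N(t):=N^{-1}\sum_i\min(t,1/\g_i)$ has mean $1+\log t$ and variance at most $2t/N$. Hence $\ell_N(t)/l_N\to1$ in probability if $t\le N\log N$. For larger $t$ the same conclusion holds, since $\ell_N(t)=\ell_N(N\log N)$ with probability at least $1-1/\log N$. Applying this to $zt$, we get $\ell_N(zt)/l_N\to1$ in probability for every fixed $z>0$.

Every subsequence has a further subsequence along which this convergence holds almost surely for all rational $z$, and hence for all $z$ by monotonicity. Along it, Lemma \ref{L:u}(iv) with $\a=1$ gives $l_Nu_N(t)\to1$.
\end{proof}

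\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and D. Lanoue, A lecture on the averaging process, {\it Probab. Surv.} 9 (2012).

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, {\it Ann. Math. Statist.} 36 (1965).

\bibitem{BL12} F. Bassetti and L. Ladelli, Self-similar solutions in one-dimensional kinetic models: a probabilistic view, {\it Ann. Appl. Probab.} 22 (2012).

\bibitem{BL13} F. Bassetti and L. Ladelli, Large deviations for the solution of a Kac-type kinetic equation, {\it Kinet. Relat. Models} 6 (2013).

\bibitem{BLM} F. Bassetti, L. Ladelli and D. Matthes, Central limit theorem for a class of one-dimensional kinetic equations, {\it Probab. Theory Related Fields} 150 (2011).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation}, Cambridge University Press, 1987.

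\bibitem{BCG} A. V. Bobylev, C. Cercignani and I. M. Gamba, On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models, {\it Comm. Math. Phys.} 291 (2009).

\bibitem{Bou} J.-P. Bouchaud, Weak ergodicity breaking and aging in disordered systems, {\it J. Physique I} 2 (1992).

\bibitem{BF} A. Bovier and A. Faggionato, Spectral characterization of aging: the REM-like trap model, {\it Ann. Appl. Probab.} 15 (2005).

\bibitem{CCM} A. Chatterjee, B. K. Chakrabarti and S. S. Manna, Pareto law in a kinetic model of market with random saving propensity, {\it Physica A} 335 (2004).

\bibitem{CCS} A. Chatterjee, B. K. Chakrabarti and R. B. Stinchcombe, Master equation for a kinetic model of a trading market and its analytic solution, {\it Phys. Rev. E} 72 (2005).

\bibitem{CPT} S. Cordier, L. Pareschi and G. Toscani, On a kinetic model for a simple market economy, {\it J. Stat. Phys.} 120 (2005).

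\bibitem{DMT} B. D\"uring, D. Matthes and G. Toscani, Kinetic equations modelling wealth redistribution: a comparison of approaches, {\it Phys. Rev. E} 78 (2008).

\bibitem{DL} R. Durrett and T. M. Liggett, Fixed points of the smoothing transformation, {\it Z. Wahrsch. Verw. Gebiete} 64 (1983).

\bibitem{Er} K. B. Erickson, Strong renewal theorems with infinite mean, {\it Trans. Amer. Math. Soc.} 151 (1970).

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued random variables, {\it Studia Math.} 52 (1974).

\bibitem{JO} P. R. Jelenkovi\'c and M. Olvera-Cravioto, Implicit renewal theory and power tails on trees, {\it Adv. in Appl. Probab.} 44 (2012).

\bibitem{Liu} Q. Liu, On generalized multiplicative cascades, {\it Stochastic Process. Appl.} 86 (2000).

\bibitem{MT1} D. Matthes and G. Toscani, On steady distributions of kinetic models of conservative economies, {\it J. Stat. Phys.} 130 (2008).

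\bibitem{MT2} D. Matthes and G. Toscani, Analysis of a model for wealth redistribution, {\it Kinet. Relat. Models} 1 (2008).

\bibitem{Mo} P. K. Mohanty, Generic features of the wealth distribution in ideal-gas-like markets, {\it Phys. Rev. E} 74 (2006).

\bibitem{Ne} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, {\it Z. Wahrsch. Verw. Gebiete} 57 (1981).

\bibitem{No} A. A. Novikov, On discontinuous martingales, {\it Theory Probab. Appl.} 20 (1975).

\bibitem{SW} G. R. Shorack and J. A. Wellner, {\it Empirical Processes with Applications to Statistics}, Wiley, 1986.

\bibitem{YR} V. M. Yakovenko and J. B. Rosser, Colloquium: Statistical mechanics of money, wealth, and income, {\it Rev. Mod. Phys.} 81 (2009).

\end{thebibliography}

\end{document}
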